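\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{A tensor restriction theorem over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blatter, Draisma and Rupniewski proved that $d$-way tensors over a finite
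field are well-quasi-ordered by restriction. We replace finiteness of the
field by finiteness of the set of entries. If the $d$ factors may be
transformed separately, then tensors with entries in a fixed finite subset
of any commutative ring are well-quasi-ordered, even under integer
matrices. If one linear map must act on all factors, then the same holds
precisely when an element of the form $1+r_1^2+\cdots+r_k^2$ annihilates
all differences of entries. Over fields this gives a complete
classification: for $d\geq2$, tensors with entries in a set $S$ with at
least two elements are well-quasi-ordered if and only if $S$ is finite and
the field is not formally real. The proof uses cumulants of ultrafilters
and is independent of the finite-field theorem.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Tensors with prescribed entries}

Let $R$ be a commutative ring with $1$ and let $d\geq 1$. A {\em $d$-way
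tensor} over $R$ is a map $T:I^d\to R$, where $I$ is a nonempty finite
set. We also regard $T$ as an element of $(R^I)^{\otimes d}$, and as a
multilinear form in $d$ vectors from $R^I$.

\begin{de}
A tensor $T':(I')^d\to R$ is a {\em restriction} of $T:I^d\to R$, written
$T\succeq T'$, if there are vectors $v_a\in R^I$, $a\in I'$, such that
\[ T'(a_1,\ldots,a_d)=T(v_{a_1},\ldots,v_{a_d})
\quad\text{for all }a_1,\ldots,a_d\in I'. \]
Equivalently, $T'=\phi^{\otimes d}T$ for a linear map $\phi:R^I\to R^{I'}$.
For nonempty $Z\subseteq I$, we call $T|_{Z^d}$ a {\em subtensor} of $T$
of {\em size} $|Z|$.
\end{de}

\begin{re}
In complexity theory one works instead with {\em rectangular} tensors
$T:I_1\times\cdots\times I_d\to R$ and with their {\em factorwise
restrictions} $(\phi_1\otimes\cdots\otimes\phi_d)T$. Subtensors are then
indexed by products $Z_1\times\cdots\times Z_d$ and have size
$\max_t|Z_t|$. We treat both notions; over $\RR$ they will turn out to
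behave differently.
\end{re}

\subsection{The restriction theorems}

The tensor restriction theorem of Blatter, Draisma and Rupniewski
\cite{BDR} says that over a finite field, $\succeq$ is a well-quasi-order
on $d$-way tensors: in each sequence $T_1,T_2,\ldots$ there are $i<j$ with
$T_j\succeq T_i$. They also observe that this fails over infinite fields.
Their counterexample uses infinitely many different entries, so it says
nothing about, for instance, complex tensors with entries $0$ and $1$. Our
main theorem settles the matter for every finite set of entries in every
commutative ring.

\begin{thm}[Restriction theorem]\label{thm:Main}
Let $d\geq2$ and let $S$ be a finite subset of $R$. The following are
equivalent.
\begin{enumerate}
\item Restriction over $R$ is a well-quasi-order on $d$-way tensors with
entries in $S$.
\item For each sequence $T_1,T_2,\ldots$ of such tensors there are $i$ and
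$m$ such that, for infinitely many $j$, $T_i$ is a restriction of a
subtensor of $T_j$ of size at most $m$.
\item There are $r_1,\ldots,r_k\in R$ such that
$(1+r_1^2+\cdots+r_k^2)(a-b)=0$ for all $a,b\in S$.
\end{enumerate}
\end{thm}

Condition (3) holds for all $S$ if $-1$ is a sum of squares in $R$. This
covers $\CC$, $\QQ_p$, $\ZZ[\sqrt{-1}]$, and all rings of positive
characteristic. The theorem of \cite{BDR} is the case where $S=R$ is a
finite field. In contrast, $0/1$-matrices over $\ZZ$, $\QQ$ or $\RR$ are
not well-quasi-ordered. For factorwise restriction this obstruction
disappears.

\begin{thm}[Factorwise restriction theorem]\label{thm:Factorwise}
Let $S$ be a finite subset of any commutative ring, and let
$T_1,T_2,\ldots$ be rectangular $d$-way tensors with entries in $S$. Then
there are $i$ and $m$ such that, for infinitely many $j$, $T_i$ is a
factorwise restriction, by means of integer matrices, of a subtensor of
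$T_j$ of size at most $m$.
\end{thm}

Over fields, the finiteness of $S$ is necessary as well.

\begin{thm}[Classification over fields]\label{thm:Fields}
Let $K$ be a field and let $S$ be any subset of $K$ with at least two
elements.
\begin{enumerate}
\item For $d\geq2$, the $d$-way tensors with entries in $S$ are
well-quasi-ordered by restriction if and only if $S$ is finite and $K$ is
not formally real.
\item For $d\geq3$, the rectangular $d$-way tensors with entries in $S$
are well-quasi-ordered by factorwise restriction if and only if $S$ is
finite.
\end{enumerate}
\end{thm}

Variants for tuples of tensors, polynomials, polynomial representations
and alternating tensors are given in Remark~\ref{re:Variants}.

\subsection{Consequences of the restriction theorems}

A property of tensors with entries in $S$ is {\em restriction-closed} if it
passes from a tensor to those of its restrictions that have entries in $S$.
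A real-valued function on tensors is {\em restriction-monotone} if it
cannot increase under restriction. Over finite fields, the following
statements are due to \cite{BDR}.

\begin{cor}\label{cor:Main}
Fix $d\geq 2$ and a finite set $S\subseteq R$, and consider $d$-way tensors
with entries in $S$. The following hold for factorwise restriction. They
also hold for restriction if $S$ satisfies condition (3) of
Theorem~\ref{thm:Main}.
\begin{enumerate}
\item Each descending chain of restriction-closed properties is eventually
constant.
\item Each restriction-closed property is defined by excluding finitely
many tensors as restrictions.
\item For each restriction-closed property there is an $n_0$ such that a
tensor has the property as soon as all its subtensors of size at most
$n_0$ do.
\item Each restriction-closed property is decidable in polynomial time.
\item The values of a restriction-monotone function form a well-ordered
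set.
\end{enumerate}
\end{cor}

\begin{proof}
An infinite strictly descending chain of properties, or of values, would
yield a sequence of tensors with $T_j\not\succeq T_i$ for all $i<j$. This
gives (1) and (5). For (2), exclude the minimal tensors without the
property; up to mutual restriction there are finitely many.

If (3) fails, choose for each $n$ a tensor $T_n$ that lacks the property,
although all its subtensors of size at most $n$ have it. Take $i$, $m$ and
some $j\geq m$ as in Theorem~\ref{thm:Main}(2) or
Theorem~\ref{thm:Factorwise}. Then $T_i$ has the property, a contradiction.
For (4), look up all subtensors of size at most $n_0$ in a finite table.
\end{proof}

\begin{ex}
Fix a rectangular integer tensor $T_0$. To ask whether $T_0$ is a
factorwise restriction of $T$ over $\ZZ$, or over $\QQ$, is to ask for a
solution to a system of Diophantine equations. For $0/1$-tensors $T$ this
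can nevertheless be decided in polynomial time. Similarly, over any field,
whether a $0/1$-tensor has partition rank at most a fixed $r$ is determined
by its subtensors of bounded size, even though this property need not be
Zariski-closed \cite{BD}.
\end{ex}

\subsection{Proof strategy: cumulants of ultrafilters}

By passing to indicator functions we reduce to tuples of $0/1$-tensors.
Given a sequence $(T_n)_n$ of these, we form its ultraproduct $T$, and we
show that almost every $T_n$ is a restriction of $T$.

A restriction of $T$ is specified by a finite tuple of indices of $T$, each
carrying a weight and a colour; the colour says to which vector $v_a$ the
index contributes. We allow ultrafilters on tuples in place of tuples.
These can be concatenated, and they generate a group of {\em virtual
tuples}. We construct, one degree at a time, a virtual tuple on which $T$
takes the values of $T_n$. In each degree we can make corrections by {\em
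primitive elements}, which are spanned by cumulants. The main step, the
{\em decomposition theorem}, says that a function that vanishes on all
primitive elements is built from functions of lower degree, and those have
already been matched. It holds with coefficients in any abelian group, so
no denominators arise. Only in the last step, where inverses in the group
are simulated by weights, does the ring $R$ play a role.

\subsection{Further relations to the literature}

Draisma \cite{Draisma} proved the descending chain condition for {\em
Zariski-closed} tensor properties over infinite fields, and \cite{BDD}
extends this to base rings with Noetherian spectrum. These results allow
arbitrary entries, but they do not concern non-closed properties, nor do
they produce restrictions. Subtensor theorems for specific rank functions
appear in \cite{Karam,DK}. They come with explicit bounds, whereas our
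proof gives none.

Finite sets of entries in arbitrary fields were considered by Bri\"et,
Christandl, Leigh, Shpilka and Zuiddam \cite{BCLSZ}. They show that on
$3$-way tensors with such entries, the values of asymptotic rank, subrank
and slice rank have no accumulation points. In \cite{CHNVZ}, the values of
asymptotic rank and of each point of Strassen's asymptotic spectrum are
shown to be well-ordered over any field, with no condition on the entries.
For those parameters these results say more than
Corollary~\ref{cor:Main}(5), which in turn applies to all monotone
parameters and all $d$.

Our decomposition theorem is modelled on the theorem of Erman, Sam and
Snowden that graded ultraproducts of polynomial rings are polynomial rings
\cite{ESS}, whose proof also uses derivations. The way we apply it is in
the spirit of the universality of tensors of high strength \cite{KZ,BDDE};
see \cite{BDS} for the role of diagonal equations in that context. Products
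of ultrafilters are a standard tool in Ramsey theory \cite{DiNasso}. The
formalism of primitive elements and cumulants comes from Hopf monoids
\cite{AM}, and virtual tuples are a variant of the Magnus expansion
\cite{MKS}.

\subsection{Organisation of this paper}

Section~\ref{sec:Limits} introduces limit tuples and functions on them, and
Section~\ref{sec:Primitive} treats primitive elements and virtual tuples.
In Section~\ref{sec:Proof} we state the decomposition theorem, derive the
positive results from it, and then prove it. Section~\ref{sec:Necessity}
contains the counterexamples that complete Theorems~\ref{thm:Main}
and~\ref{thm:Fields}.

\section{Limits of tuples}\label{sec:Limits}

Fix a non-principal ultrafilter on $\NN$. A statement holds for {\em almost
all} $n$ if it holds on a member of this ultrafilter. Let $X_1,X_2,\ldots$
be nonempty finite sets with ultraproduct $X$. The letters $J,L,M,B$ denote
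finite sets of labels, and $[e]:=\{1,\ldots,e\}$.

\subsection{Internal functions}

\begin{de}
Let $A$ be an abelian group. A function $f:X^J\to A$ is {\em internal} if
there are a finite set $A_0\subseteq A$ and functions $f_n:X_n^J\to A_0$
such that $f(x)=f_n(x_n)$ for almost all $n$ whenever the sequence
$(x_n)_n$ represents $x$. A subset of $X^J$ is internal if its indicator
function is.
\end{de}

Note that for us internal functions have finite image. We always write
$f_n$ for chosen representatives of $f$. Pointwise operations on internal
functions yield internal functions, and so do permuting variables,
identifying variables, adding dummy variables, and fixing the values of
some variables. By \L o\'s's theorem, a pointwise identity between internal
functions holds on $X^J$ if and only if it holds on $X_n^J$ for almost
all~$n$.

\subsection{Limit tuples}

\begin{de}
We write $\Omega[J]$ for the compact Hausdorff space of all ultrafilters on
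the set $X^J$, and call its elements {\em limit tuples}.
\end{de}

The set $X^J$ is dense in $\Omega[J]$. A function $f$ on $X^J$ with finite
image, internal or not, extends to the locally constant function
$f(p):=\lim_{x\to p}f(x)$ on $\Omega[J]$. A map $\pi:L\to J$ induces a
continuous map $\pi^*:\Omega[J]\to\Omega[L]$ that extends
$x\mapsto x\circ\pi$. If $\pi$ is an inclusion, we write $p|_L$ for
$\pi^*p$.

For disjoint $L$ and $M$, the product $pq\in\Omega[L\sqcup M]$ of
$p\in\Omega[L]$ and $q\in\Omega[M]$ is defined by
\[ f(pq)=\lim_{x\to p}\ \lim_{y\to q}f(x,y) \]
for all $f$ with finite image. This product is associative, with unit the
only element of $\Omega[\emptyset]$, and it is continuous in the {\em left}
factor. In general it is not commutative. It is compatible with the maps
$\pi^*$; in particular,
\begin{equation}\label{eq:Restrict}
(pq)|_B=p|_{B\cap L}\;q|_{B\cap M}.
\end{equation}

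Let $H[J]$ be the free abelian group with basis $\Omega[J]$. We extend the
product bilinearly, and for $J=L\sqcup M$ we define the linear map
\[ \Delta_{L,M}:H[J]\to H[L]\otimes H[M],\qquad p\mapsto p|_L\otimes p|_M. \]
For $J=[e]$ we write $\Omega[e]$ and $H[e]$. Let $H_e$ be the free abelian
group on the orbits of the symmetric group on $\Omega[e]$. Forgetting
labels gives maps $H[J]\to H_{|J|}$, which we suppress from the notation.
The product turns $H:=\bigoplus_{e\geq0}H_e$ into a graded ring.

\subsection{Products and divided powers}

Let $F_e(A)$ be the group of symmetric internal functions $X^e\to A$, and
set $F_e:=F_e(\ZZ)$. We identify $f\in F_e(A)$ with the linear map $H\to A$
that is given by $p\mapsto f(p)$ in degree $e$ and is zero in all other
degrees. For $f\in F_e$ and $h\in F_{e'}(A)$ define
$f\cdot h\in F_{e+e'}(A)$ by
\[ (f\cdot h)(p):=\sum_{J=L\sqcup M}f(p|_L)\,h(p|_M),\qquad p\in\Omega[J]. \]
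This makes $\bigoplus_eF_e$ a commutative ring and $\bigoplus_eF_e(A)$ a
module over it. For $f\in F_e$ with $e\geq1$, the {\em divided power}
$\gamma_k(f)\in F_{ke}$ is
\[ \gamma_k(f)(p):=\sum_{\{B_1,\ldots,B_k\}}f(p|_{B_1})\cdots f(p|_{B_k}), \]
where the sum is over the unordered partitions of $J$ into $k$ blocks of
size $e$. Thus $\gamma_0(f)=1$ and $k!\,\gamma_k(f)=f^k$.

\begin{de}
For $d\geq1$, let $D_d\subseteq F_d$ be the subgroup generated by the
products $f\cdot h$ of two functions of positive degree and by the divided
powers $\gamma_k(f)$ with $k\geq2$. Let $D_d(A)\subseteq F_d(A)$ be
generated by the functions $x\mapsto\delta(x)a$ with $\delta\in D_d$ and
$a\in A$. Its elements are called {\em decomposable}.
\end{de}

\section{Primitive elements}\label{sec:Primitive}

\subsection{Cumulants}

\begin{de}
For $J\neq\emptyset$, an element $\alpha\in H[J]$ is {\em primitive} if
$\Delta_{L,M}\alpha=0$ whenever $J=L\sqcup M$ with $L,M\neq\emptyset$. We
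write $P[J]$ for the group of primitive elements, and $P_e$ for its image
in $H_e$, where $e=|J|$.
\end{de}

Fix a label $j$. We define linear maps $\kappa_j:H[J]\to H[J]$, for all $J$
containing $j$, recursively by
\begin{equation}\label{eq:Cumulant}
p=\sum_{j\in B\subseteq J}\kappa_j(p|_B)\;p|_{J\setminus B},
\qquad p\in\Omega[J].
\end{equation}
So the {\em cumulant} $\kappa_j(p)$ is a signed sum of limit tuples, in
which the number of terms and their signs do not depend on $p$.

\begin{lm}\label{lm:Cumulant}
The map $\kappa_j$ is a projection from $H[J]$ onto $P[J]$.
\end{lm}

\begin{proof}
We show by induction on $|J|$ that $\kappa_j(p)$ is primitive. Let
$J=L\sqcup M$ with both parts nonempty; by symmetry we may assume $j\in L$.
Apply $\Delta_{L,M}$ to \eqref{eq:Cumulant}. By \eqref{eq:Restrict} and
induction, a term with $B\neq J$ vanishes unless $B\subseteq L$. The terms
with $B\subseteq L$ add up to
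\[ \sum_{j\in B\subseteq L}\kappa_j(p|_B)\,p|_{L\setminus B}\otimes p|_M
=p|_L\otimes p|_M=\Delta_{L,M}p. \]
Hence the remaining term $\Delta_{L,M}\kappa_j(p)$ is zero.

In the linear extension of \eqref{eq:Cumulant}, the term indexed by $B$
factors through $\Delta_{B,J\setminus B}$. For primitive $\alpha$ this
leaves $\alpha=\kappa_j(\alpha)$.
\end{proof}

For $e\geq0$ set $\fa_e:=\sum_{e'>e}P_{e'}H$. By \eqref{eq:Cumulant},
$\fa_0$ contains $H_d$ for all $d\geq1$. For $L\subseteq J$, we say that
$\rho\in H[J]$ {\em does not split $L$} if $\Delta_{B,J\setminus B}\rho=0$
whenever both $B$ and $J\setminus B$ meet $L$.

\begin{lm}\label{lm:Split}
Let $J=L\sqcup M$ with $|L|=e\geq1$. If $\rho,\rho'\in H[J]$ do not split
$L$ and $\Delta_{L,M}\rho=\Delta_{L,M}\rho'$, then $\rho-\rho'\in\fa_e$.
\end{lm}

\begin{proof}
Choose $j\in L$ and expand $\rho-\rho'$ by \eqref{eq:Cumulant}. Only the
terms with $B\supsetneq L$ survive, and these lie in $P_{|B|}H$.
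\end{proof}

\begin{cor}\label{cor:Central}
For $e\geq1$, $\fa_e$ is a two-sided ideal, and the image of $P_e$ in
$H/\fa_e$ is central.
\end{cor}

\begin{proof}
Let $\alpha\in P[L]$ with $|L|=e$ and let $q\in\Omega[M]$. By
\eqref{eq:Restrict}, $\alpha q$ and $q\alpha$ do not split $L$, and
$\Delta_{L,M}$ sends both to $\alpha\otimes q$. So
$q\alpha-\alpha q\in\fa_e$. The same statement for all $e'>e$ shows that
$\fa_e$ is a left ideal.
\end{proof}

\subsection{Derivations}

For $\alpha\in P_e$ and a linear map $\Phi:H\to A$, define
$\partial_\alpha\Phi:H\to A$ by
$(\partial_\alpha\Phi)(\xi):=\Phi(\alpha\xi)$. The formula for $f\cdot h$
makes sense for arbitrary linear maps $f:H\to\ZZ$ and $h:H\to A$. Since
$\alpha q$ does not split the label set of $\alpha$, we have
\begin{equation}\label{eq:Leibniz}
\partial_\alpha(f\cdot h)=\partial_\alpha f\cdot h+f\cdot\partial_\alpha h,
\qquad
\partial_\alpha\gamma_k(f)=\partial_\alpha f\cdot\gamma_{k-1}(f).
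\end{equation}
The second rule follows from the first upon dividing by $k!$, which is
allowed because $f$ takes values in $\ZZ$. If $f$ has degree $e$, then
$\partial_\alpha f$ is the constant $f(\alpha)$, and if $f$ has smaller
degree, then $\partial_\alpha f=0$. In particular, decomposable functions
of degree $d$ vanish on $P_d$.

\subsection{Virtual tuples}

For $f\in F_e(A)$ and a tuple $x\in X^J$ of any length, set
\[ f\la x\ra:=\sum_{B\subseteq J,\ |B|=e}f(x|_B), \]
and define $f_n\la y\ra$ for tuples $y$ in $X_n$ in the same way. For
$p\in\Omega[J]$ set
\[ \mu(p):=\sum_{B\subseteq J}p|_B\in\widehat H:=\prod_{e\geq0}H_e. \]
Then $f(\mu(p))=\lim_{x\to p}f\la x\ra$, and $\mu(pq)=\mu(p)\mu(q)$ by
\eqref{eq:Restrict}. Since $\mu(p)$ has constant term $1$, it is a unit.

\begin{de}
The group $G$ of {\em virtual tuples} is the subgroup of
$\widehat H^\times$ generated by all $\mu(p)$.
\end{de}

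\begin{lm}\label{lm:Leading}
For each $\alpha\in P_d$ there is a $z\in G$ of the form
$1+\alpha+(\text{terms of degree}>d)$.
\end{lm}

\begin{proof}
Consider power series over $\ZZ$ in non-commuting variables $s_B$ of degree
$|B|$, where $\emptyset\neq B\subseteq[d]$. Put $s_\emptyset:=1$ and
$t_B:=\sum_{B'\subseteq B}s_{B'}$, and let $\Gamma$ be the multiplicative
group generated by the $t_B$. Let $\tau_j$ be the ring endomorphism that
sets all $s_B$ with $j\in B$ to zero. The $\tau_j$ are commuting
idempotents, and they preserve $\Gamma$ because
$\tau_jt_B=t_{B\setminus\{j\}}$. Define
\[ z_0:=t_{[d]},\qquad z_j:=z_{j-1}\,\tau_j(z_{j-1})^{-1}\in\Gamma
\quad(j=1,\ldots,d). \]
By induction, $\tau_iz_j=1$ for $i\leq j$, and the coefficient of $s_{[d]}$
in $z_j$ is $1$. So each nonconstant monomial in $z_d$ involves all labels.
It therefore has degree at least $d$, with equality only for monomials
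$s_{B_1}\cdots s_{B_k}$ where $B_1,\ldots,B_k$ partition $[d]$.

For $p\in\Omega[d]$, the substitution $s_B\mapsto p|_B$ sends $t_B$ to
$\mu(p|_B)$, and hence sends $z_d$ to an element
\[ z(p)=1+p+\sum_{k\geq2}\ \sum_{[d]=B_1\sqcup\cdots\sqcup B_k}
c_{B_1,\ldots,B_k}\,p|_{B_1}\cdots p|_{B_k}+(\text{degree}>d) \]
of $G$, where the blocks are nonempty and the coefficients do not depend on
$p$. Lift $\alpha$ to $\sum_pn_pp\in P[d]$. By primitivity,
$\sum_pn_p\,p|_{B_1}\cdots p|_{B_k}=0$ for $k\geq2$. So
$z:=\prod_pz(p)^{n_p}$, in any order, has the required form.
\end{proof}

\begin{lm}\label{lm:Determined}
For each $\Phi\in D_d(A)$ there is a finite set
$\cT\subseteq F_1\cup\cdots\cup F_{d-1}$ such that the following holds for
almost all $n$. If $g\in G$ and a tuple $y$ in $X_n$ satisfy
$f(g)=f_n\la y\ra$ for all $f\in\cT$, then $\Phi(g)=\Phi_n\la y\ra$.
\end{lm}

\begin{proof}
The asserted property is preserved under linear combinations with
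coefficients in $A$, and an integer-valued function has it if some nonzero
multiple does. Since $k!\,\gamma_k(f)=f\cdot f^{k-1}$, we may therefore
assume that $\Phi=f\cdot h$ with $f,h$ integer-valued of positive degree.
Define $u_e\in F_e$ by $u_e(x):=\sum_{L\cup M=[e]}f(x|_L)h(x|_M)$, where
$L$ and $M$ may overlap. Grouping pairs of subsets by their union gives
\[ \Phi\la x\ra=f\la x\ra\,h\la x\ra-\sum_{e=1}^{d-1}u_e\la x\ra \]
for all tuples $x$ in $X$. For almost all $n$, the corresponding identity
holds for all tuples in $X_n$. So it suffices to prove that
\[ \Phi(g)=f(g)h(g)-\sum_{e=1}^{d-1}u_e(g)\quad\text{for all }g\in G. \]
Taking limits yields this for $g=\mu(p)$, hence for
$g=\mu(p_1)^{m_1}\cdots\mu(p_r)^{m_r}$ with all $m_i\geq0$. Since
$\mu(p)^m=\sum_k\binom mk(\mu(p)-1)^k$ for all $m\in\ZZ$, both sides are
polynomials in $(m_1,\ldots,m_r)\in\ZZ^r$. So they agree for all integer
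exponents.
\end{proof}

\section{Proof of the restriction theorems}\label{sec:Proof}

\subsection{The main result}

Let $I_1,I_2,\ldots$ be nonempty finite sets with ultraproduct $I$, and
write $R^{(I)}$ for the module of finitely supported vectors. A function
$I^e\to\ZZ$ defines a multilinear form on $R^{(I)}$.

\begin{thm}\label{thm:Ultra}
Let $T^l:I^{d_l}\to\{0,1\}$ be finitely many internal functions, with
$d_l\geq1$. For almost all $n$, the system of equations
\begin{equation}\label{eq:System}
T^l(v_{a_1},\ldots,v_{a_{d_l}})=T^l_n(a_1,\ldots,a_{d_l}),
\qquad\text{for all $l$ and all }a\in I_n^{d_l},
\end{equation}
in unknown vectors $(v_c)_{c\in I_n}$ has the following properties.
\begin{enumerate}
\item It has a solution in $R^{(I)}$ for each commutative ring $R$ in which
$-1$ is a sum of squares.
\item The equations with pairwise distinct $a_1,\ldots,a_{d_l}$ have a
common solution in $\ZZ^{(I)}$.
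\end{enumerate}
\end{thm}

A solution is supported on a nonempty finite set $Z\subseteq I$. For almost
all $j$, representatives of the elements of $Z$ define an injection
$Z\to I_j$ that identifies each $T^l|_{Z^{d_l}}$ with a subtensor of
$T^l_j$. So we also obtain a solution with $T^l_j$ in place of $T^l$,
supported on $|Z|$ indices.

\begin{proof}[Proof of (3)$\Rightarrow$(2)$\Rightarrow$(1) in
Theorem~\ref{thm:Main} from Theorem~\ref{thm:Ultra}]
The second implication is clear. Let $w=1+r_1^2+\cdots+r_k^2$ be as in (3),
let $T_n:I_n^d\to S$ be given, and fix $s_0\in S$. Write
\[ T_n=s_0\mathbf 1^{\otimes d}+\sum_{s\in S}(s-s_0)T^s_n, \]
where $\mathbf 1$ is the all-one $1$-way tensor and $T_n^s$ is the
indicator function of $T_n^{-1}(s)$. Apply Theorem~\ref{thm:Ultra}(1) to
$\mathbf 1$ and the $T^s$ over the ring $R/wR$, and lift the solution to
$R^{(I)}$. The coordinates of each $v_c$ add up to $1$ modulo $w$, and by
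changing one coordinate by a multiple of $w$ we make this sum exactly $1$.
As $w(s-s_0)=0$ for all $s$, these vectors exhibit $T_n$ as a restriction
of a subtensor of $T_j$ of size independent of $j$, for almost all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Factorwise} from
Theorem~\ref{thm:Ultra}]
Let $I_n$ be the disjoint union of the index sets $I_{n,1},\ldots,I_{n,d}$
of $T_n$, and let $T^s_n:I_n^d\to\{0,1\}$ be the indicator function of
$T_n^{-1}(s)\subseteq\prod_tI_{n,t}$. Tuples in $\prod_tI_{n,t}$ have
distinct entries, so Theorem~\ref{thm:Ultra}(2) applies to them. Transfer
the solution to $I_j$. For $c\in I_{n,t}$, only the coordinates of $v_c$ in
$I_{j,t}$ matter in these equations, and they form the $t$-th integer
matrix. Now multiply the equations by $s$ and sum over $s\in S$.
\end{proof}

\begin{re}\label{re:Variants}
Suppose that $-1$ is a sum of squares in $R$. By passing to indicator
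functions, Theorem~\ref{thm:Ultra}(1) shows that tuples of tensors of fixed
orders with entries in a finite set are well-quasi-ordered by simultaneous
restriction. The same follows for polynomials of bounded degree with
coefficients in a finite set, under linear substitution: store each
coefficient in one entry of a tensor. Every polynomial generic
representation over a finite field is a subquotient of a finite sum of
tensor powers \cite{Kuhn}, so by lifting elements we also recover the
restriction theorem for polynomial representations of \cite{BDR}. Finally,
Theorem~\ref{thm:Ultra}(2) shows that {\em alternating} $d$-way tensors with
entries in a finite set are well-quasi-ordered by restriction over every
commutative ring.
\end{re}

\subsection{The decomposition theorem}

We have seen that decomposable functions vanish on primitive elements.
Theorem~\ref{thm:Ultra} rests on the converse, which is proved in
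\S\ref{ssec:Decomposition}.

\begin{thm}[Decomposition theorem]\label{thm:Decomposition}
Let $d\geq1$ and let $A$ be any abelian group. If $\Phi\in F_d(A)$ vanishes
on $P_d$, then $\Phi\in D_d(A)$.
\end{thm}

\subsection{Matching by virtual tuples}

For a nonempty finite set $C$ of {\em colours} we apply the preceding
theory to $X_n=I_n\times C$ and $X=I\times C$, and indicate this by a
superscript $C$. As $C$ is finite, each $p\in\Omega^C[J]$ has a
well-defined colouring $J\to C$. For nonempty $E\subseteq C$, the limit
tuples with colours in $E$ span the subring $H^E$ of $H^C$. Sending all
other limit tuples to zero defines a ring homomorphism
$\widehat H^C\to\widehat H^E$. It maps $\mu(p)$ to $\mu(p|_B)$, where $B$
is the set of labels with colour in $E$. Hence it maps $G^C$ into $G^E$.

A {\em pattern} of degree $e\geq1$ is a function $f\in F^E_e$ for some
colour set $E$. For an injection $\iota:E\to C$, let $f^\iota\in F_e^C$ be
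obtained by renaming colours and extending by zero, and define $f_n^\iota$
likewise. The point of the next proposition is that the set of admissible
$n$ does not depend on $C$.

\begin{prop}\label{prop:Match}
Let $\cT$ be a finite set of patterns. Then the following holds for almost
all $n$. For every $C$ and every tuple $y$ in $I_n\times C$ there is a
$g\in G^C$ such that $f^\iota(g)=f_n^\iota\la y\ra$ for all $f\in\cT$ and
all injections $\iota$ from the colour set of $f$ into $C$.
\end{prop}

\begin{proof}
We use induction on the largest degree $d$ in $\cT$; for empty $\cT$ take
$g=1$. Split each pattern of degree $d$ into a sum, according to the set of
colours that occur in its argument. This allows us to assume that each such
pattern has colour set $[k]$ for some $k\leq d$, and vanishes unless all
$k$ colours occur. We may also assume that the set of these patterns is
closed under permuting colours.

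Collect the patterns of degree $d$ with colour set $[k]$ into one function
$\Theta_k\in F_d^{[k]}(\ZZ^{m_k})$, and set
$\Lambda_k:=\Theta_k(P_d^{[k]})$. By the decomposition theorem with
$A=\ZZ^{m_k}/\Lambda_k$, the reduction of $\Theta_k$ modulo $\Lambda_k$ is
decomposable. Let $\cT_k$ be the set that Lemma~\ref{lm:Determined}
provides for this reduction. Let $\cT'$ consist of the members of
$\cT_1,\ldots,\cT_d$ and the members of $\cT$ of degree less than $d$. For
almost all $n$, both the induction hypothesis for $\cT'$ and the $d$
conclusions of Lemma~\ref{lm:Determined} hold. Fix such an $n$, let $C$ and
$y$ be given, and choose $g\in G^C$ that matches $y$ on $\cT'$.

For each $E\subseteq C$ of size $k\in[d]$, choose a bijection
$\iota:[k]\to E$ and set $\Theta_E:=\Theta_k^\iota$. Apply
Lemma~\ref{lm:Determined} to the image of $g$ in $G^E$ and the part of $y$
with colours in $E$. This gives
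\[ (\Theta_E)_n\la y\ra-\Theta_E(g)=\Theta_E(\alpha_E)
\quad\text{for some }\alpha_E\in P_d^E. \]
The maps $\Delta_{L,M}$ remember the colouring, so the part of a labelled
primitive element with a given colouring is again primitive. We may thus
discard the terms of $\alpha_E$ that do not use all colours of $E$. Then
$\Theta_{E'}(\alpha_E)=0$ for $E'\neq E$.

Let $z\in G^C$ be as in Lemma~\ref{lm:Leading} for
$\alpha:=\sum_E\alpha_E$. The element $gz$ agrees with $g$ in degrees less
than $d$, and differs from $g$ by $\alpha$ in degree $d$. So $gz$ matches
$y$ on all of $\cT$.
\end{proof}

\subsection{Removing inverses}

The following lemma is due to Joly \cite{Joly}. We include the usual proof,
by Hilbert's identities.

\begin{lm}\label{lm:Joly}
If $-1$ is a sum of squares in $R$, then it is a sum of $e$-th powers in
$R$ for every $e\geq1$.
\end{lm}

\begin{proof}
We may assume that $e$ is even. Let $-1=r_1^2+\cdots+r_k^2$ and set
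$Q:=(x_0^2+\cdots+x_k^2)^{e/2}$. In the space of real forms of degree $e$,
consider the convex cone generated by the $e$-th powers of rational linear
forms; these powers span the space. The form $Q$ is a positive multiple of
the average of $(u\cdot x)^e$ over all unit vectors $u$. Hence each nonzero
linear functional that is nonnegative on the cone is positive at $Q$, and
$Q$ is an interior point. So $Q-\epsilon x_0^e$ lies in the cone for some
rational $\epsilon>0$. Being rational, it is a nonnegative rational
combination of the generators. Clearing denominators, we find
$mQ=x_0^e+\sum_i\ell_i^e$ for an integer $m$ and integral linear forms
$\ell_i$, possibly repeated. Now substitute $(1,r_1,\ldots,r_k)$.
\end{proof}

\begin{lm}\label{lm:Group}
Let $\cA=\cA_0\oplus\cdots\oplus\cA_d$ be a graded ring and let $N$ be a
submonoid of $1+\cA_{>0}$. Suppose that for each $e\in[d]$ there are graded
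ring endomorphisms $\sigma_1,\ldots,\sigma_k$ that map $N$ into itself and
satisfy $\id+\sum_i\sigma_i=0$ on $\cA_e$. Then $N$ is a group.
\end{lm}

\begin{proof}
If $u\in N\cap(1+\cA_{\geq e})$, then
$u\,\sigma_1(u)\cdots\sigma_k(u)\in N\cap(1+\cA_{>e})$. Starting from any
$u\in N$ and doing this for $e=1,\ldots,d$, we find $u'\in N$ with $uu'=1$.
\end{proof}

\subsection{Proof of the main result from the decomposition theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Ultra}]
Let $d:=\max_ld_l$. For a colour set $C$ and a commutative ring $R$, set
$\cA:=\bigoplus_{e=0}^dR\otimes H^C[e]$; here labels are not forgotten. For
$p\in\Omega^C[e]$ and $q\in\Omega^C[e']$ with $e+e'\leq d$, define
\[ p\star q:=\sum_{[e+e']=L\sqcup M,\ |L|=e}p_L\,q_M, \]
where $p_L$ and $q_M$ are obtained by relabelling along the increasing
bijections. Set $p\star q:=0$ if $e+e'>d$. This makes $\cA$ a graded
associative $R$-algebra. For $p\in\Omega^C[J]$ and weights $t\in R^J$,
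define
\[ \nu(p,t):=\sum_{e=0}^d\ \sum_{\pi:[e]\to J}
t_{\pi(1)}\cdots t_{\pi(e)}\,\pi^*p,\qquad
\theta(p):=\sum_{e=0}^d\ \sum_{\pi:[e]\twoheadrightarrow J}\pi^*p. \]
A map $[e]\to J\sqcup J'$ consists of a decomposition $[e]=L\sqcup M$ and
maps $L\to J$ and $M\to J'$, and it is surjective if and only if both of
these are. Hence $\nu(p,t)\star\nu(q,t')=\nu(pq,(t,t'))$, so that the
elements $\nu(p,t)$ form a submonoid $N$ of $1+\cA_{>0}$. For the same
reason, $\theta$ defines a ring homomorphism $\widehat H^C\to\cA$, which is
zero in degrees above $d$. Sorting maps $\pi$ by their image gives
\begin{equation}\label{eq:ThetaMu}
\theta(\mu(p))=\nu(p,(1,\ldots,1))\in N.
\end{equation}

For $a\in C^{d_l}$, let $T^{l,a}$ be the function on $(I\times C)^{d_l}$
that is given by $T^l$ on tuples with colouring $a$ and is zero elsewhere.
It defines an $R$-linear form on $\cA$, supported in degree $d_l$. We have
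$T^{l,a}\circ\theta=\sum_{e=1}^{d_l}f^{l,a,e}$, where
$f^{l,a,e}\in F_e^C$ is given by
\[ f^{l,a,e}(x):=\sum_{\pi:[d_l]\twoheadrightarrow[e]}T^{l,a}(x\circ\pi). \]
This function vanishes unless all colours of $x$ occur in $a$. So each
$f^{l,a,e}$ is of the form $f^\iota$ with $f$ in a finite set $\cT$ of
patterns that is independent of $C$ and $R$: take the functions
$f^{l,a,e}$ for the colour sets $[1],\ldots,[d]$.

Let $n$ be as in Proposition~\ref{prop:Match} for this $\cT$. Take $C:=I_n$
and $y:=((c,c))_{c\in I_n}$, and let $g\in G^C$ match $y$. For all $l$ and
$a$ we then have
\begin{equation}\label{eq:Virtual}
T^{l,a}(\theta(g))=\sum_ef_n^{l,a,e}\la y\ra
=\sum_{\pi:[d_l]\to I_n}T_n^{l,a}(y\circ\pi)=T_n^l(a).
\end{equation}

We now prove (1). For $r\in R$, multiplication by $r^e$ on each $\cA_e$ is
a graded ring endomorphism that sends $\nu(p,t)$ to $\nu(p,rt)$. By
Lemmas~\ref{lm:Joly} and~\ref{lm:Group}, $N$ is a group. By
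\eqref{eq:ThetaMu}, therefore, $\theta(g)=\nu(p,t)$ for some
$p\in\Omega^C[J]$ and $t\in R^J$. Choose a tuple
$x=((i_j,c_j))_{j\in J}$ in $I\times C$ such that
$T^{l,a}(x\circ\pi)=T^{l,a}(\pi^*p)$ for all $l$, $a$ and
$\pi:[d_l]\to J$. This is possible because each of these finitely many
conditions holds on a member of the ultrafilter $p$. With $\mathbf e_i$
denoting the standard basis vectors, set
\[ v_c:=\sum_{j\in J:\ c_j=c}t_j\mathbf e_{i_j}\in R^{(I)}. \]
By multilinearity and \eqref{eq:Virtual},
\[ T^l(v_{a_1},\ldots,v_{a_{d_l}})
=\sum_{\pi:[d_l]\to J}t_{\pi(1)}\cdots t_{\pi(d_l)}T^{l,a}(x\circ\pi)
=T^{l,a}(\nu(p,t))=T_n^l(a). \]

For (2), take $R=\ZZ$. The limit tuples with non-injective colouring span a
graded ideal of $\cA$; let $\cA'$ be the quotient. If $a$ has distinct
entries, then $T^{l,a}$ factors through $\cA'$. For
$\epsilon\in\{\pm1\}^C$, let $\sigma_\epsilon$ multiply each limit tuple
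with colouring $(c_1,\ldots,c_e)$ by $\epsilon_{c_1}\cdots\epsilon_{c_e}$.
This is a graded ring automorphism, and it preserves $N$, since on
$\nu(p,t)$ it just changes the signs of some weights. One of the
$\sigma_\epsilon$ is the identity, and $\sum_\epsilon\sigma_\epsilon=0$ on
$\cA'_{>0}$. By Lemma~\ref{lm:Group}, the image of $N$ in $\cA'$ is a
group. So $\theta(g)$ and some $\nu(p,t)$ have the same image in $\cA'$,
and we conclude as before.
\end{proof}

\subsection{Proof of the decomposition theorem}\label{ssec:Decomposition}

In general, $\partial_\alpha\Phi$ need not be internal, or even continuous.
The following lemma shows that the derivatives of highest degree are well
behaved, and that they depend on $\alpha$ through finitely many functions.

\begin{lm}\label{lm:Finite}
Let $1\leq e\leq d$, and suppose that $\Phi\in F_d(A)$ vanishes on $\fa_e$.
\begin{enumerate}
\item For $\alpha\in P_e$, the derivative $\partial_\alpha\Phi$ lies in
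$F_{d-e}(A)$ and vanishes on $\fa_e$. Moreover,
$\partial_\alpha\partial_\beta\Phi=\partial_\beta\partial_\alpha\Phi$ for
$\alpha,\beta\in P_e$.
\item There are $f_1,\ldots,f_s\in F_e$ such that $\partial_\alpha\Phi=0$
for all $\alpha\in P_e$ with $f_1(\alpha)=\cdots=f_s(\alpha)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $J=L\sqcup M$ with $|L|=e$ and $|M|=d-e$. Corollary~\ref{cor:Central}
gives the vanishing and commutation statements in (1), as well as
\[ \Phi(\alpha q)=\Phi(q\alpha)\quad
\text{for all }\alpha\in P[L],\ q\in\Omega[M]. \]
Consider both sides as functions of $q$. The right-hand side is locally
constant, because the product is continuous in the left factor. The
left-hand side depends only on the values at $q$ of the internal functions
$\Phi(x,\cdot)$ with $x\in X^L$, and hence only on which internal sets
belong to $q$.

Let $Y$ be a fibre of this function. It is open and closed, and for
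$q\in Y$ and $q'\notin Y$ some internal set belongs to $q$ but not to $q'$.
By compactness of the complement of $Y$, a finite intersection of such sets
belongs to $q$ and has its closure, which is open, inside $Y$. By
compactness of $Y$, finitely many of these closures cover $Y$. So
$Y\cap X^M$ is internal, which proves (1).

For (2), we claim that each $q\in\Omega[M]$ has a neighbourhood on which
the functions $q'\mapsto\Phi(q'\alpha)$ are constant for {\em all}
$\alpha\in P[L]$ at once. Suppose not, and fix $j\in L$. By
Lemma~\ref{lm:Cumulant}, there are a net $q_i\to q$ and elements
$p_i\in\Omega[L]$ such that
\begin{equation}\label{eq:Differ}
\Phi(q_i\,\kappa_j(p_i))\neq\Phi(q\,\kappa_j(p_i))\quad\text{for all }i.
\end{equation}
Write $\kappa_j(p_i)=\sum_{k=1}^r\epsilon_kp_{ik}$, with $r$ and the signs
$\epsilon_k$ independent of $i$. After passing to a subnet, we have
$q_ip_{ik}\to u_k$ and $qp_{ik}\to u_k'$ in $\Omega[J]$ for each $k$. Set
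$\rho:=\sum_k\epsilon_ku_k$ and $\rho':=\sum_k\epsilon_ku'_k$.

For points $w_1,\ldots,w_r$ of a Hausdorff space, the vanishing of the
formal sum $\sum_k\epsilon_kw_k$ is a closed condition, since it is a
finite disjunction of systems of equalities $w_k=w_{k'}$. We apply this in
the spaces $\Omega[B]\times\Omega[J\setminus B]$. Since $q_i\kappa_j(p_i)$
and $q\kappa_j(p_i)$ do not split $L$, we find that $\rho$ and $\rho'$ do
not split $L$ either. Furthermore, $u_k|_L=\lim_ip_{ik}=u_k'|_L$ and
$u_k|_M=q=u_k'|_M$, so that $\Delta_{L,M}\rho=\Delta_{L,M}\rho'$. By
Lemma~\ref{lm:Split}, $\Phi(\rho)=\Phi(\rho')$. But $\Phi$ is locally
constant on $\Omega[J]$, so the two sides of \eqref{eq:Differ} are
eventually equal to $\Phi(\rho)$ and $\Phi(\rho')$. This contradiction
proves the claim.

Since $\Omega[M]$ is compact and $X^M$ is dense in it, there is thus a
finite set $Z\subseteq X^M$ with the following property: for each $q$ there
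is a $y\in Z$ such that $\Phi(q\alpha)=\Phi(y\alpha)$ for all
$\alpha\in P[L]$. Now $\Phi(y\alpha)$ is the value at $\alpha$ of the
function $\Phi(y,\cdot)\in F_e(A)$. So for $f_1,\ldots,f_s$ we can take the
indicator functions of the fibres of the functions $\Phi(y,\cdot)$ with
$y\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Decomposition}]
We use induction on $d$, for all $A$ at once. By assumption $\Phi$ vanishes
on $\fa_{d-1}$, and a function of degree $d$ that vanishes on $\fa_0$ is
zero. So it suffices to prove the following for $1\leq e<d$: if
$\Phi\in F_d(A)$ vanishes on $\fa_e$, then it is congruent modulo $D_d(A)$
to a function that vanishes on $\fa_{e-1}$.

Assume that $\Phi\neq0$, and let $m\leq d/e$ be maximal such that
$\partial_{\beta_1}\cdots\partial_{\beta_m}\Phi\neq0$ for some
$\beta_1,\ldots,\beta_m\in P_e$. If $m=0$, then $\Phi$ vanishes on
$\fa_{e-1}$. For $m\geq1$ we will lower $m$ by subtracting a decomposable
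function that vanishes on $\fa_e$.

Let $f_1,\ldots,f_s$ be as in Lemma~\ref{lm:Finite}(2). We first arrange
that $f=(f_1,\ldots,f_s):P_e\to\ZZ^s$ is surjective, without changing its
kernel. After changing the basis of $\ZZ^s$ and discarding coordinates that
vanish on $P_e$, the image is $n_1\ZZ\oplus\cdots\oplus n_s\ZZ$ with all
$n_i\geq1$. The induction hypothesis, in degree $e$ and for the group
$\ZZ/n_i\ZZ$, yields a $\delta_i\in D_e$ with $f_i\equiv\delta_i$ modulo
$n_i$. Since $\delta_i$ vanishes on $P_e$, replacing $f_i$ by
$(f_i-\delta_i)/n_i\in F_e$ has the desired effect.

Choose $\alpha_1,\ldots,\alpha_s\in P_e$ that $f$ maps to the standard
basis, so that $P_e=\ker f\oplus\bigoplus_i\ZZ\alpha_i$. For
$b\in\ZZ_{\geq0}^s$ with $|b|:=\sum_ib_i=m$, set
\[ \partial^b:=\partial_{\alpha_1}^{b_1}\cdots\partial_{\alpha_s}^{b_s},
\qquad h_b:=\partial^b\Phi. \]
By Lemma~\ref{lm:Finite}(1), applied $m$ times, $h_b$ lies in
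$F_{d-me}(A)$ and vanishes on $\fa_e$. By the maximality of $m$, we also
have $\partial_\alpha h_b=0$ for all $\alpha\in P_e$. Define
\[ \Psi:=\sum_{|b|=m}\gamma_{b_1}(f_1)\cdots\gamma_{b_s}(f_s)\cdot h_b. \]
This function is decomposable. That is clear if $me<d$. If $me=d$, then
$m\geq2$, so each $\gamma_{b_1}(f_1)\cdots\gamma_{b_s}(f_s)$ lies in $D_d$.

By \eqref{eq:Leibniz}, we have $\partial_\beta\Psi=0$ for
$\beta\in P_{e'}$ with $e'>e$, so $\Psi$ vanishes on $\fa_e$. The same
rules give $\partial_\alpha\Psi=0$ for $\alpha\in\ker f$, and
$\partial^b\Psi=h_b$ for $|b|=m$. Hence $\Phi-\Psi$ vanishes on $\fa_e$ and
is annihilated by all $\partial_\alpha$ with $\alpha\in\ker f$ and by all
$\partial^b$ with $|b|=m$. Since derivatives along $P_e$ commute on
functions that vanish on $\fa_e$, all $m$-fold derivatives of $\Phi-\Psi$
along $P_e$ are zero. So either $\Phi-\Psi=0$ or $m$ has dropped, and the
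proof is complete.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:Necessity}

\subsection{A sequence of real matrices}

For $n\geq2$, consider the cycle of length $2n$ with one pendant vertex
attached. Its spectral radius $\rho_n$ is strictly decreasing in $n$. This
is an instance of the subdivision lemma of Hoffman and Smith \cite{HS}, and
it can be checked directly as follows. Let $t_n>0$ be the solution of
$2\sinh(2t)\tanh(nt)=1$. Number the cycle $0,\ldots,2n-1$, starting at the
vertex of degree $3$. Give vertex $k$ the value $\cosh((n-k)t_n)$ and the
pendant vertex the value $\cosh(nt_n)/(2\cosh t_n)$. This is a positive
eigenvector with eigenvalue $2\cosh t_n$. So $\rho_n=2\cosh t_n$, and $t_n$
is strictly decreasing.

The disjoint union of $13$ copies of this graph is bipartite. Let $Y_n$ and
$Z_n$ be its vertex classes and $B_n$ its $Y_n\times Z_n$ biadjacency
matrix. The largest eigenvalue of $B_nB_n^T$ is $\rho_n^2$, with
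multiplicity $13$. On the index set $I_n:=Y_n\sqcup Z_n$ define the
$0/1$-matrix
\[ M_n:=\begin{bmatrix}\id&B_n\\ \mathbf 1\mathbf 1^T-B_n^T&\id\end{bmatrix}. \]

\begin{lm}\label{lm:Real}
Let $K$ be a formally real field, $\phi:K^{I_i}\to K^{I_j}$ a linear map,
and $\lambda\in K$. Suppose that $M_i(v,w)=\lambda M_j(\phi v,\phi w)$ for
all $v,w$ in a subspace $U$ of codimension at most $2$. Then $i\geq j$.
\end{lm}

\begin{proof}
We may assume that $K$ is real closed. Then $K$ contains the real algebraic
numbers, and the spectral theorem holds over $K$. Let
$W_n\subseteq K^{I_n}$ consist of the vectors $v=(v_Y,v_Z)$ for which both
$v_Y$ and $v_Z$ have coordinate sum zero. For $v,w\in W_n$ we have
\[ M_n(v,v)=|v|^2,\qquad
M_n(v,w)-M_n(w,v)=2(v_Y^TB_nw_Z-w_Y^TB_nv_Z). \]
The last expression has absolute value at most
$2\rho_n(|v_Y||w_Z|+|w_Y||v_Z|)\leq2\rho_n|v||w|$. Using this for $n=j$,
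we find that
\begin{equation}\label{eq:Cone}
(M_i(v,w)-M_i(w,v))^2\leq4\rho_j^2\,M_i(v,v)\,M_i(w,w)
\end{equation}
on $U':=U\cap W_i\cap\phi^{-1}(W_j)$, which has codimension at most $6$.

Requiring that $v:=(y,0)$ and $w:=(0,B_i^Ty)$ lie in $U'$ imposes at most
$12$ linear conditions on $y$. So some $y\neq0$ with
$B_iB_i^Ty=\rho_i^2y$ satisfies them. For these vectors, \eqref{eq:Cone}
reads $4\rho_i^4|y|^4\leq4\rho_j^2\rho_i^2|y|^4$. Hence
$\rho_i\leq\rho_j$, that is, $i\geq j$.
\end{proof}

\subsection{The obstruction over rings}

\begin{proof}[Proof of (1)$\Rightarrow$(3) in Theorem~\ref{thm:Main}]
Suppose that (3) fails. The elements $1+r_1^2+\cdots+r_k^2$ are closed
under multiplication and $S$ is finite, so there are $a,b\in S$ such that
none of these elements annihilates $c:=b-a$. Thus $-1$ is not a sum of
squares in $R/\Ann(c)$. A commutative ring with this property has a prime
ideal with formally real residue field \cite[Theorem 4.3.7]{BCR}. Let
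$\mathfrak p\supseteq\Ann(c)$ be the corresponding prime of $R$.

The tensors $T_n(x_1,\ldots,x_d):=a+cM_n(x_1,x_2)$ have entries in
$\{a,b\}$. We show that $T_j\succeq T_i$ implies $i\geq j$. A restriction
persists under localisation at $\mathfrak p$. So we may assume that $R$ is
local, with maximal ideal $\fm$ and formally real residue field $K$, and
that $c\neq0$. Note that $cx\in c\fm$ then implies $x\in\fm$.

Let $\phi:R^{I_i}\to R^{I_j}$ be a linear map along which the multilinear
form $T_j$ pulls back to $T_i$. Write $\Sigma$ for the coordinate sum and
set $\ell:=\Sigma\circ\phi$. Fix a standard basis vector $\mathbf e$ and
set $\lambda:=\ell(\mathbf e)$. Evaluating at
$(v,w,\mathbf e,\ldots,\mathbf e)$ gives
\begin{equation}\label{eq:Local}
a\,\Sigma(v)\Sigma(w)+c\,M_i(v,w)
=\lambda^{d-2}\bigl(a\,\ell(v)\ell(w)+c\,M_j(\phi v,\phi w)\bigr).
\end{equation}

We claim that $R^{I_i}$ has a direct summand $U\subseteq\ker\Sigma$ of
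corank at most $2$ such that $a\,\ell(v)\ell(w)\in c\fm$ for all
$v,w\in U$. If $\ell$ takes a unit value on $\ker\Sigma$, take
$U:=\ker\Sigma\cap\ker\ell$. Otherwise take $U:=\ker\Sigma$. Then
$\ell(U)\subseteq\fm$, and it suffices to show that $a\,\ell(v)\in cR$ for
$v\in U$. If $\lambda$ is a unit, this follows from \eqref{eq:Local} with
$w=\mathbf e$. If $\lambda\in\fm$, then $v=w=\mathbf e$ gives
$a(1-\lambda^d)\in cR$, so that even $a\in cR$. This proves the claim.

By \eqref{eq:Local}, we now have
$M_i(v,w)\equiv\lambda^{d-2}M_j(\phi v,\phi w)$ modulo $\fm$ for
$v,w\in U$. Lemma~\ref{lm:Real} yields $i\geq j$.
\end{proof}

\subsection{Infinite sets of entries}

\begin{proof}[Proof of Theorem~\ref{thm:Fields}]
For finite $S$, apply Theorems~\ref{thm:Main} and~\ref{thm:Factorwise}.
Now let $S$ be infinite, and fix $n$. Consider the tensors in
$(K^n)^{\otimes d}$ with entries in $S$ whose $d$ flattenings of format
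$n\times n^{d-1}$ all have rank $n$. They form a Zariski-dense set over the
algebraic closure of $K$, and any restriction between two of them is given
by invertible maps. If they were well-quasi-ordered, then they would lie in
finitely many orbits of $\mathrm{GL}_n$ in case (1), or of
$\mathrm{GL}_n^d$ in case (2). One of these orbits would be dense.

For $d\geq3$ and $n>d$ this is impossible, because $dn^2<n^d$. For $d=2$ in
case (1), take $n=2$: the rational function $(T_{12}-T_{21})^2/\det T$ is
invariant and nonconstant, so again no orbit is dense.
\end{proof}

\end{document}
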